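\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\hr}{\hat r}
\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

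\begin{document}

\title{Asymptotic stability of a gas bubble in a 3D compressible viscous liquid under non-spherical perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the free boundary problem for a gas bubble in a compressible viscous liquid which fills the rest of $\R^3$. The gas pressure is a function of the volume of the bubble, and surface tension acts on the interface. The nonlinear stability of the spherical equilibrium has been known for spherically symmetric motions. We remove the symmetry assumption. If Blake's condition holds, every small perturbation of the density and velocity in $H^2$ and of the interface in $H^3$ generates a global solution, which converges in these norms to the equilibrium in a frame moving with the bubble. For integrable data the convergence rate is $t^{-3/4}$, and the centre of the bubble has a limit. If Blake's inequality is strictly reversed, the equilibrium is nonlinearly unstable. The proof adapts the method used by Y.~Huang and S.~Nishibata for the outflow problem outside a fixed ball.
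\end{abstract}

\tableofcontents

\section{Introduction}

Let a gas bubble occupy a bounded domain $B(t)\subset\R^3$. The density $\rho$ and the velocity $u$ of the surrounding barotropic liquid obey
\begin{equation}\label{ns}
\p_t\rho+\dv(\rho u)=0,\qquad
\rho(\p_tu+u\cdot\nabla u)+\nabla P(\rho)=\dv\bS(\nabla u)
\qquad\text{in }\R^3\setminus\overline{B(t)} .
\end{equation}
Here $\bS(M)=\mu(M+M^\top)+\lambda(\tr M)I$, with $\mu>0$ and $2\mu+3\lambda\ge0$. We write
\[
Lu:=\dv\bS(\nabla u)=\nu\nabla\dv u-\mu\curl\curl u,\qquad \nu:=2\mu+\lambda>0 .
\]
As in the Rayleigh--Plesset theory, the pressure of the gas is uniform in space and is a given smooth function $p_g$ of the volume $|B(t)|$. The interface moves with the liquid, and the normal stress jumps across it by the capillary force:
\begin{equation}\label{bc}
V_n=u\cdot n,\qquad
\big\{\bS(\nabla u)-P(\rho)I\big\}n=\big\{\sigma\mathcal H-p_g(|B(t)|)\big\}n
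\qquad\text{on }\p B(t).
\end{equation}
In \eqref{bc}, $n$ is the unit normal pointing into the liquid, $V_n$ is the normal velocity of the interface, $\mathcal H$ is the sum of its principal curvatures, and $\sigma>0$ is the surface tension coefficient. At infinity we require
\begin{equation}\label{ff}
(\rho,u)\to(\rho_+,0),\qquad \rho_+>0 .
\end{equation}
The pressure $P$ is smooth near $\rho_+$, and $P'(\rho_+)>0$. No sign is imposed on $P(\rho_+)$, so the liquid may be under tension.

\subsection{Spherical stationary solution}

The state $(\rho,u)=(\rho_+,0)$, together with a ball of radius $R$ and arbitrary centre, solves \eqref{ns}--\eqref{ff} if
\[
p_g\big(\tfrac{4\pi}{3}R^3\big)=P(\rho_+)+\frac{2\sigma}{R}.
\]
We fix such an $R$ and choose the units so that $R=\rho_+=P'(\rho_+)=1$. Put $\beta:=-p_g'(4\pi/3)$. \emph{Blake's condition} \cite{Blake} is
\begin{equation}\label{blake}
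4\pi\beta>2\sigma .
\end{equation}
For a polytropic gas, $p_g(V)=cV^{-\gamma}$ with $\gamma\ge1$, it reads $P(1)>-2\sigma(1-\frac1{3\gamma})$. In particular it holds whenever $P(1)\ge0$.

Nearby configurations are described on the fixed sets
\[
\Omega:=\{y\in\R^3:\ r:=|y|>1\},\qquad \Gamma:=\p\Omega .
\]
Let $\bP$ be the orthogonal projection in $L^2(\Gamma)$ which removes the spherical harmonics of degree one. We write the interface as
\begin{equation}\label{graph}
\p B(t)=\{a(t)+(1+h(t,y))y:\ y\in\Gamma\},\qquad \bP h=h .
\end{equation}
The condition $\bP h=h$ only selects the centre $a(t)$. Indeed, a shift of the centre by $b$ changes $\int_\Gamma hy$ by $-\frac{4\pi}{3}b$ to leading order, so the implicit function theorem provides such a centre for every surface close to a unit sphere.

For a function $g$ on $\Gamma$, let $\tilde g$ be its decaying harmonic extension to $\Omega$, and set $\cE g:=\chi_0(r)\tilde g\,y/r$. Here $\chi_0$ is a smooth cut-off function, equal to $1$ near $r=1$ and to $0$ for $r\ge2$. Then
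\begin{equation}\label{ext}
\cE g|_\Gamma=gy,\qquad \|\cE g\|_{H^{s+1/2}(\Omega)}\le C\|g\|_{H^s(\Gamma)}\quad(s\ge-\tfrac12).
\end{equation}
If $h$ is small in $H^3(\Gamma)$, the map $\Phi(t,y):=a(t)+y+\cE h(t,y)$ is a diffeomorphism from $\Omega$ onto the liquid domain. From now on $\rho=1+\phi$ and $u$ denote the density and the velocity composed with $\Phi$. The unknown is $U=(\phi,u,h)$, and it is measured by
\[
\|U\|_{\cX}:=\|\phi\|_{H^2(\Omega)}+\|u\|_{H^2(\Omega)}+\|h\|_{H^3(\Gamma)} .
\]
Initial data $U_0=(\phi_0,u_0,h_0)$ are called \emph{compatible} if $\bP h_0=h_0$ and the stress condition in \eqref{bc} holds at $t=0$. For example, every small $h_0=\bP h_0\in H^{7/2}(\Gamma)$ is compatible with $u_0=0$ and a small $\phi_0$ having the appropriate trace.

\subsection{Main theorems}

Let $\cX(T)$ be the class of triples $U$ such that $\bP h=h$ and
\begin{gather*}
\phi\in C([0,T];H^2(\Omega))\cap C^1([0,T];H^1(\Omega)),\\
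u\in L^2(0,T;H^3(\Omega))\cap H^1(0,T;H^1(\Omega))\cap H^2(0,T;H^1(\Omega)^*),\\
h\in L^2(0,T;H^{7/2}(\Gamma))\cap H^1(0,T;H^{5/2}(\Gamma))\cap H^2(0,T;H^{1/2}(\Gamma)).
\end{gather*}
By interpolation, $U$ is continuous in time in the norm $\|\cdot\|_\cX$, and $(u_t,h_t)$ is continuous in $L^2(\Omega)\times H^{3/2}(\Gamma)$.

\begin{theorem}\label{main}
Assume \eqref{blake}. There exist $\ep,C>0$ with the following property. For compatible data with $\|U_0\|_\cX\le\ep$ and any $a(0)\in\R^3$, problem \eqref{ns}--\eqref{ff} has a unique global solution with $U\in\cX(T)$ for all $T>0$. It satisfies
\begin{gather}
\sup_{t\ge0}\|U(t)\|_\cX^2+\int_0^\infty\big\{\|\nabla\phi\|_{H^1}^2+\|\nabla u\|_{H^2}^2+\|h\|_{H^{7/2}}^2+|a'|^2\big\}dt\le C\|U_0\|_\cX^2,\label{bound}\\
\lim_{t\to\infty}\big\{\|U(t)\|_\cX+|a'(t)|\big\}=0.\label{conv}
\end{gather}
If moreover $M:=\|U_0\|_\cX+\|(\phi_0,u_0)\|_{L^1(\Omega)}$ is finite, then there is $a_\infty\in\R^3$ such that
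\begin{equation}\label{rate}
\|U(t)\|_\cX\le CM(1+t)^{-3/4},\qquad |a(t)-a_\infty|\le CM(1+t)^{-1/4}.
\end{equation}
\end{theorem}

\begin{theorem}\label{unstable}
Assume $4\pi\beta<2\sigma$. There exist $\ep_*>0$ and compatible data with arbitrarily small norm $\|U_0\|_\cX$ whose solutions satisfy $\|U(t)\|_\cX\ge\ep_*$ at some finite time.
\end{theorem}

Thus Blake's condition, which comes from a static and purely radial computation, decides the nonlinear stability against arbitrary small perturbations. Only the case $4\pi\beta=2\sigma$ is left undecided. The $L^1$ norm in Theorem \ref{main} need not be small. We do not claim that the second rate in \eqref{rate} is optimal.

\paragraph{Related results.}
The theory of the spherical bubble goes back to Rayleigh \cite{Rayleigh}. Its linear stability under deformations in an incompressible liquid was studied by M.~S.~Plesset \cite{Plesset} and, with viscosity, by A.~Prosperetti \cite{Prosperetti}. For a compressible inviscid liquid, A.~M.~Shapiro and M.~I.~Weinstein \cite{SW} proved the decay of general perturbations in the linearized problem; see also O.~Costin, S.~Tanveer and M.~I.~Weinstein \cite{CTW}.

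The nonlinear stability theorems known to us for a bubble in an unbounded liquid concern spherically symmetric motions. C.-C.~Lai and M.~I.~Weinstein \cite{LW} treat a heat-conducting gas in an incompressible liquid. The closest result is due to L.~Zhao and L.~Zou \cite{ZZ}, who prove global existence and asymptotic stability for \eqref{ns}--\eqref{ff}, with power laws for $P$ and $p_g$, in the spherically symmetric class. An existence theory for a related bubble--fluid model is given by F.~Lespagnol and M.~Hillairet \cite{LH}.

Without symmetry, small global solutions of compressible viscous free boundary problems are known in other geometries. A bounded mass of fluid with surface tension was treated by V.~A.~Solonnikov and A.~Tani \cite{ST} and by W.~M.~Zaj\k{a}czkowski \cite{Za}, and horizontally periodic layers by J.~Jang, I.~Tice and Y.~Wang \cite{JTW}. Y.~Shibata and X.~Zhang \cite{SZ} consider an exterior domain, but without surface tension or gas pressure, so that no force restores the shape of the cavity. To our knowledge, Theorem \ref{main} is the first nonlinear asymptotic stability result for the bubble problem \eqref{ns}--\eqref{ff} under non-spherical perturbations.

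Our method comes from Y.~Huang and S.~Nishibata \cite{HN}, who passed from radial to general perturbations for the outflow problem outside a fixed ball, building on A.~Matsumura and T.~Nishida \cite{MN}. They control the undifferentiated unknowns by Hardy's inequality and estimate temporal and angular derivatives by the energy method. They then use a cancellation in the radial momentum equation to obtain a damping of $\p_r\phi$, and finish with a Stokes estimate. We also use the $H^2$ setting of A.~Valli \cite{Valli}, the flattening of a free surface by harmonic extension as in J.~T.~Beale \cite{Beale}, and the Fourier splitting method of M.~E.~Schonbek \cite{Schonbek}.

\paragraph{Outline of the paper.}
In Section \ref{ss:ref} we transform the problem to $\Omega$ and state the a-priori estimate. Sections \ref{ss:L2}--\ref{ss:stokes} prove it in the order just described. The free boundary requires three additions to the scheme of \cite{HN}.
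\begin{enumerate}
\item The boundary values of the velocity are unknown, and the time derivative of the viscous stress has no trace. We therefore keep the nonlinear stress in divergence form and differentiate the weak formulation. As angular derivatives we use the generators of rotations, which commute exactly with the linearized boundary conditions.
\item The interface has no dissipation of its own, and the liquid satisfies no Poincar\'e inequality. We recover $h$ from the stress condition, where Hardy's inequality bounds the trace of the pressure by $\|\nabla\phi\|$. This is what controls the volume of the bubble.
\item The bubble drifts. Its velocity $a'$ is bounded by the square root of the dissipation, and for $L^1$ data we show that this square root is integrable in time.
\end{enumerate}
Section \ref{s:proof} deduces both theorems from one Lyapunov functional. The Appendix contains the auxiliary inequalities and the proof of local solvability.

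\paragraph{Notations.}
\begin{enumerate}
\item $\|\cdot\|_s$ and $|\cdot|_s$ are the norms of $H^s(\Omega)$ and $H^s(\Gamma)$. We write $\|\cdot\|=\|\cdot\|_0$, $\|\cdot\|_\infty$ for the $L^\infty$ norm, and $\|\cdot\|_*$ for the norm of the dual space $H^1(\Omega)^*$.
\item $(\cdot,\cdot)$ is the $L^2(\Omega)$ product or the corresponding duality, and $\langle\cdot,\cdot\rangle$ is its analogue on $\Gamma$.
\item $\hr=y/r$, $\p_r=\hr\cdot\nabla$ and $(\nabla u)_{ij}=\p_ju_i$. The radial function $\zeta$ is smooth, vanishes for $r\le2$ and equals $1$ for $r\ge3$.
\item Positive constants $c,C$ depend only on $\mu,\lambda,\sigma,P,p_g$, unless a subscript indicates otherwise.
\end{enumerate}

\section{A-priori estimates}

\subsection{Reformulation and energy norm}\label{ss:ref}

Set $\sM:=I+\nabla\cE h$, $J:=\det\sM$ and $n_h:=y-(1+h)^{-1}\nabla_\Gamma h$. On $\Gamma$ we have $J\sM^{-\top}y=(1+h)^2n_h$, and this vector is normal to the interface. For a pair $(u,h)$ with $h$ small, define $\xi\in\R^3$, a function $\kappa$ on $\Gamma$ and a vector field $w$ on $\Omega$ by
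\begin{equation}\label{xi}
\int_\Gamma\{(u-\xi)\cdot n_h\}\,y\,dS=0,\qquad \kappa:=(u-\xi)\cdot n_h,\qquad w:=\sM^{-1}(u-\xi-\cE\kappa).
\end{equation}
The first relation determines $\xi$, because $\int_\Gamma y\otimes n_h$ is close to $\frac{4\pi}3I$. Since $y\cdot n_h=1$, we have
\[
\bP\kappa=\kappa,\qquad w\cdot y=0\quad\text{on }\Gamma .
\]
Under \eqref{graph}, the kinematic condition is equivalent to $a'=\xi$ and $h_t=\kappa$. The material derivative then becomes $\p_t+w\cdot\nabla$, and we put $\dot\phi:=\phi_t+w\cdot\nabla\phi$.

Let $\mathcal H_h$ and $V_h=\frac13\int_\Gamma(1+h)^3$ be the curvature and the volume of the bubble. The linearization of $P(1)+\sigma\mathcal H_h-p_g(V_h)$ at $h=0$ is
\[
\cA h:=-\sigma(\Delta_\Gamma+2)h+\beta\int_\Gamma h\,dS .
\]
On spherical harmonics of degree $l$, the operator $\cA$ is multiplication by $4\pi\beta-2\sigma$ if $l=0$, and by $\sigma(l-1)(l+2)$ if $l\ge1$. Hence $\cA\bP=\cA$, and for $h=\bP h$,
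\begin{equation}\label{A}
\begin{aligned}
&\langle\cA h,h\rangle\ge c|h|_1^2&&\text{if \eqref{blake} holds, or if }\textstyle\int_\Gamma h=0,\\
&\langle\cA h,h\rangle\ge c|h|_1^2-C|h|_0^2&&\text{for every }\beta,\\
&|h|_{7/2}\le C|\cA h|_{3/2}&&\text{if }4\pi\beta\ne2\sigma .
\end{aligned}
\end{equation}

By the Piola identity, problem \eqref{ns}--\eqref{bc} takes the form
\begin{subequations}\label{sys}
\begin{align}
\dot\phi+\dv u&=F^0&&\text{in }\Omega,\label{s0}\\
u_t-\dv\{\bS(\nabla u)-\phi I+\Pi\}&=F&&\text{in }\Omega,\label{s1}\\
\{\bS(\nabla u)-\phi I+\Pi\}y&=(\cA h)y+G&&\text{on }\Gamma,\label{s2}\\
h_t&=\bP(u\cdot y)+k&&\text{on }\Gamma,\label{s3}
\end{align}
\end{subequations}
where
\begin{equation}\label{nl}
\begin{aligned}
F^0&:=\dv u-\rho\tr(\nabla u\,\sM^{-1}),\qquad F:=(1-J\rho)u_t-J\rho\,(w\cdot\nabla)u,\\
\Pi&:=J\big\{\bS(\nabla u\,\sM^{-1})-(P(\rho)-P(1))I\big\}\sM^{-\top}-\bS(\nabla u)+\phi I,\\
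G&:=\big\{P(1)+\sigma\mathcal H_h-p_g(V_h)\big\}(1+h)^2n_h-(\cA h)y,\\
k&:=-\bP\big\{(1+h)^{-1}(u-\xi)\cdot\nabla_\Gamma h\big\}.
\end{aligned}
\end{equation}
The centre does not appear in \eqref{sys}; it is recovered from $a'=\xi$. Equations \eqref{s1}--\eqref{s2} mean that, for all $\vp\in H^1(\Omega)$,
\begin{equation}\label{weak}
(u_t,\vp)+(\bS(\nabla u)-\phi I,\nabla\vp)+\langle\cA h,\vp\cdot y\rangle=(f,\vp),
\end{equation}
where $(f,\vp):=(F,\vp)-(\Pi,\nabla\vp)-\langle G,\vp\rangle$.

We define the energy and the dissipation by
\begin{align*}
E&:=\|\phi\|_2^2+\|\phi_t\|_1^2+\|u\|_2^2+\|u_t\|^2+|h|_3^2+|h_t|_{3/2}^2,\\
D&:=\|\nabla\phi\|_1^2+\|\phi_t\|_1^2+\|\nabla u\|_2^2+\|u_t\|_1^2+\|u_{tt}\|_*^2+|h|_{7/2}^2+|h_t|_{5/2}^2+|h_{tt}|_{1/2}^2 .
\end{align*}
For a solution with $\|U\|_\cX$ small, we can solve \eqref{s0}, \eqref{s1} and \eqref{s3} for the time derivatives. This shows that $E$ is equivalent to $\|U\|_\cX^2$.

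\begin{lemma}\label{local}
For every $\beta\in\R$ there are $\ep_1,T_1>0$ such that, for compatible data with $\|U_0\|_\cX\le\ep_1$, system \eqref{sys} has a solution in $\cX(T_1)$. Two solutions with these data coincide near $t=0$.
\end{lemma}

This lemma is proved in Appendix \ref{ap:local}. The purpose of the present section is the following estimate, in which
\[
\cI_0:=\|\phi\|^2+\|u\|^2+\langle\cA h,h\rangle .
\]

\begin{theorem}\label{apriori}
Let $4\pi\beta\ne2\sigma$. There is a quadratic functional $\cJ$ with $|\cJ|\le C_0E$ such that, for every sufficiently large $K$, there is $\ep_K>0$ with the following property. If $U\in\cX(T)$ solves \eqref{sys} and $E\le\ep_K^2$ on $[0,T]$, then $\cI:=K\cI_0+\cJ$ is absolutely continuous and
\begin{equation}\label{lyap}
\ddt\cI+D\le0,\qquad \cI\ge-C_KE^{1/2}D^{1/2}.
\end{equation}
If \eqref{blake} holds, then also $C_K^{-1}E\le\cI\le C_KE$.
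\end{theorem}

We begin with the nonlinear terms. Set
\[
\cN:=\|F\|_1+\|\Pi\|_2+|G|_{3/2}+|k|_{5/2}+\|F_t\|_*+\|\Pi_t\|+|G_t|_{-1/2}+|k_t|_{1/2}.
\]

\begin{lemma}\label{nonlin}
Let $U\in\cX(T)$, not necessarily a solution, and let $E$ be small. Then
\begin{gather}
|\xi|+\|w\|_\infty+\|\nabla w\|_1\le C\min(E,D)^{1/2},\qquad\|\nabla w\|_2\le CD^{1/2},\label{n1}\\
\|F^0\|_2+\cN\le CE^{1/2}D^{1/2},\label{n2}\\
\|F^0\|_1+\|w\cdot\nabla\phi\|_1+\|F\|\le C\min(E,D),\qquad \|\Pi\|_1+|G|_{1/2}+|k|_{3/2}\le CE.\label{n3}
\end{gather}
\end{lemma}

\begin{proof}
For $g\in H^2(\Omega)$, Sobolev's inequalities give $\|g\|_\infty\le C\|\nabla g\|_1$ and
\begin{equation}\label{prod}
\|gv\|_j\le C\|\nabla g\|_1\|v\|_j\quad(j=0,1,2),\qquad \|gv\|_*\le C\|\nabla g\|_1\|v\|_* .
\end{equation}
Also $\|v_1v_2\|\le C\|v_1\|_1\|v_2\|_1$. On $\Gamma$, multiplication by an $H^{3/2}$ function is bounded on $H^s$ for $|s|\le3/2$, and $|gv|_{5/2}\le C(|g|_{3/2}|v|_{5/2}+|g|_{5/2}|v|_{3/2})$. We use these facts with Moser's estimates for composite functions and with the trace bound \eqref{hardy}.

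Let $\ell:=\|\nabla\phi\|_1+\|\nabla u\|_1+|h|_3$, so that $\ell\le C\min(E,D)^{1/2}$. By \eqref{ext},
\[
\|\sM^{\pm1}-I\|_2+\|J-1\|_2\le C|h|_3,\qquad\|\sM^{-1}-I\|_3\le C|h|_{7/2},\qquad\|\sM_t\|_1\le C|h_t|_{3/2}.
\]
From \eqref{xi} and its time derivative we obtain
\[
|\xi|+|\kappa|_{3/2}+\|w\|_\infty+\|\nabla w\|_1\le C\ell,\qquad
|\kappa|_{5/2}+|\xi'|+|\kappa_t|_{1/2}+\|\nabla w\|_2+\|w_t+\xi'\|_1\le CD^{1/2}.
\]
This proves \eqref{n1}, and it gives $\|w\cdot\nabla\phi\|_1\le C\ell^2$.

Each term of $\Pi$ is a smooth function of $(\phi,\sM)$ multiplied by $(\sM-I)\nabla u$, by $(\sM-I)\phi$ or by $\phi^2$. The curvature is quasilinear. Hence $G$ is the sum of a term $g_1(y,h,\nabla_\Gamma h)\nabla_\Gamma^2h$, where $g_1(y,0,0)=0$, and a term which is at least quadratic in $h$ and depends smoothly on $h$, $\nabla_\Gamma h$ and $\int_\Gamma h^j$, $j\le3$. Therefore, for $j=1,2$,
\begin{gather*}
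\|F^0\|_j\le C\ell\|\nabla u\|_j,\qquad \|F\|_{j-1}\le C\ell(\|u_t\|_{j-1}+\|\nabla u\|_{j-1}),\\
\|\Pi\|_j\le C\ell\|\nabla u\|_j+C\|\nabla\phi\|_1(\|\phi\|_j+|h|_3),\\
|G|_{j-1/2}\le C|h|_3|h|_{j+3/2},\qquad |k|_{j+1/2}\le C\ell(\|\nabla u\|_j+|h|_{j+3/2}).
\end{gather*}
Differentiating \eqref{nl} in time, we find
\begin{gather*}
\|F_t\|_*\le C\ell\big(\|u_{tt}\|_*+\|\nabla u_t\|+|\xi'|+\|w_t+\xi'\|_1\big)+C\|(J\rho)_t\|_1(\|u_t\|_1+\|\nabla u\|_1),\\
\|\Pi_t\|\le C\ell(\|\nabla u_t\|+\|\phi_t\|+|h_t|_{3/2}),\qquad|G_t|_0\le C|h|_3|h_t|_2,\\
|k_t|_{1/2}\le C\ell(\|u_t\|_1+|\xi'|+|h_t|_{3/2}).
\end{gather*}
Since $\|(J\rho)_t\|_1\le CE^{1/2}$, these bounds give \eqref{n2} and \eqref{n3}.
\end{proof}

In the rest of this section, $4\pi\beta\neq2\sigma$ and $U\in\cX(T)$ is a solution of \eqref{sys} with $E$ small. Differential inequalities hold for almost every $t$.

\subsection{\texorpdfstring{$L^2$}{L2}-estimate}\label{ss:L2}

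\begin{lemma}\label{L2}
With $d_0:=\|\nabla u\|^2$, we have $\ \ddt\cI_0+cd_0\le CE^{1/2}D$.
\end{lemma}

\begin{proof}
Multiply \eqref{s0} by $\phi$ and take $\vp=u$ in \eqref{weak}. By \eqref{s3} and $\cA\bP=\cA$, we have $\langle\cA h,u\cdot y\rangle=\langle\cA h,h_t-k\rangle$. The terms $(\phi,\dv u)$ cancel in the sum, and
\[
\frac12\ddt\cI_0+(\bS(\nabla u),\nabla u)=(F^0-w\cdot\nabla\phi,\phi)+(F,u)-(\Pi,\nabla u)-\langle G,u\rangle+\langle\cA h,k\rangle .
\]
The first two terms on the right are at most $CDE^{1/2}$, by \eqref{n3}. The other three are at most $C\cN D^{1/2}$, because $|u|_0\le C\|\nabla u\|$. We conclude by \eqref{n2} and Korn's inequality \eqref{korn}.
\end{proof}

\subsection{Estimates for temporal derivatives}

\begin{lemma}\label{time}
Let $\cT_1:=\|u_t\|^2+\langle\cA h_t,h_t\rangle$ and $\cT_2:=-(\phi,\dv u)$. Then
\begin{align*}
\ddt\cT_1+c\|\nabla u_t\|^2&\le CD^{1/2}d_0^{1/2}+CE^{1/2}D,\\
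\ddt\cT_2+\|u_t\|^2&\le CD^{1/2}\big(d_0^{1/2}+\|\nabla u_t\|\big)+CE^{1/2}D .
\end{align*}
\end{lemma}

\begin{proof}
Differentiate \eqref{weak} and \eqref{s3} in $t$, and take $\vp=u_t$. This is allowed because $u_t\in L^2(H^1)$ and $u_{tt}\in L^2((H^1)^*)$. We get
\[
\frac12\ddt\cT_1+(\bS(\nabla u_t),\nabla u_t)=(\phi_t,\dv u_t)+(f_t,u_t)+\langle\cA h_t,k_t\rangle .
\]
The last two terms are at most $C\cN D^{1/2}$. By \eqref{s0} and \eqref{n3}, $\|\phi_t\|\le Cd_0^{1/2}+CE^{1/2}D^{1/2}$. This proves the first inequality.

Next take $\vp=u_t$ in \eqref{weak} itself:
\[
\ddt\cT_2+\|u_t\|^2=-(\phi_t,\dv u)-(\bS(\nabla u),\nabla u_t)-\langle\cA h,u_t\cdot y\rangle+(f,u_t).
\]
The second inequality follows, since $|u_t|_0\le C\|\nabla u_t\|$ by \eqref{hardy}.
\end{proof}

\subsection{Estimates for angular derivatives}

For $i=1,2,3$, let $\cR_i$ be the generator of rotations about the axis $e_i$. On scalar and vector fields it acts by
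\[
\cR_ig=(e_i\times y)\cdot\nabla g,\qquad \cR_iv=\big((e_i\times y)\cdot\nabla\big)v-e_i\times v,
\]
and on matrix fields by the Leibniz rule for tensor products. Fix a smooth positive function $\chi(r)$ with $\chi=1$ for $r\le2$ and $\chi=1/r$ for $r\ge3$, and put $Y_i:=\chi\cR_i$. For a word $\alpha=(i_1,\dots,i_j)$ of length $|\alpha|=j$, write
\[
\cR^\alpha:=\cR_{i_1}\cdots\cR_{i_j},\qquad Y^\alpha:=Y_{i_1}\cdots Y_{i_j}=\chi^j\cR^\alpha .
\]
The properties of these operators are collected in Appendix \ref{ap:ang}. For $j=1,2$, define
\[
\cI_j:=\sum_{|\alpha|=j}\big\{\|Y^\alpha\phi\|^2+\|Y^\alpha u\|^2+\langle\cA\cR^\alpha h,\cR^\alpha h\rangle\big\},\qquad d_j:=\sum_{|\alpha|=j}\|\nabla Y^\alpha u\|^2 .
\]

\begin{lemma}\label{angular}
For $j=1,2$, we have $\ \ddt\cI_j+cd_j\le CD^{1/2}d_{j-1}^{1/2}+CE^{1/2}D$.
\end{lemma}

\begin{proof}
Let $|\alpha|=j$. Applying $Y^\alpha$ to \eqref{s0} and $\cR^\alpha$ to \eqref{s3}, we have
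\[
Y^\alpha\dot\phi+\dv Y^\alpha u=Y^\alpha F^0+j\chi^{-1}\nabla\chi\cdot Y^\alpha u,\qquad \cR^\alpha h_t=\bP(Y^\alpha u\cdot y)+\cR^\alpha k .
\]
Multiply the first equation by $Y^\alpha\phi$ and use Proposition \ref{transport}. Then take $\vp=Y^\alpha u$ in the differentiated weak formulation of Proposition \ref{diffweak}, and add. The terms $(Y^\alpha\phi,\dv Y^\alpha u)$ cancel, and the boundary term is treated as in Lemma \ref{L2}. Summing over $\alpha$ and using \eqref{korn}, we obtain
\begin{align*}
\ddt\cI_j+cd_j\le C\sum_{|\alpha|=j}\Big\{&\|Y^\alpha u\|\big(\|Y^\alpha u\|_1+\|Y^\alpha\phi\|\big)+\cN\|Y^\alpha u\|_1\\
&+\|F^0\|_2\|Y^\alpha\phi\|+|h|_{7/2}|k|_{5/2}\Big\}+CE^{1/2}D .
\end{align*}
By \eqref{Y1}, $\|Y^\alpha u\|\le Cd_{j-1}^{1/2}$ and $\|Y^\alpha u\|_1+\|Y^\alpha\phi\|\le CD^{1/2}$. Now apply \eqref{n2}.
\end{proof}

\subsection{Damping estimates for \texorpdfstring{$\p_r\phi$}{the radial derivative}}

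Put $F':=F+\dv\Pi$, so that
\begin{equation}\label{strong}
u_t-Lu+\nabla\phi=F',\qquad \|F'\|_1\le C\cN .
\end{equation}
We use the abbreviations
\[
\Lambda:=d_0+d_1+d_2+\|u_t\|_1^2+E^{1/2}D,\qquad \Theta:=\|\p_r\dot\phi\|^2+\sum_i\|Y_i\p_r\dot\phi\|^2 .
\]
By \eqref{n2}, $\|F^0\|_2^2+\cN^2\le C\Lambda$. By \eqref{Y1}, \eqref{Y2} and \eqref{Y3},
\begin{equation}\label{tang}
\sum_{|\alpha|\le2}\|Y^\alpha\nabla u\|^2+\sum_i\|Y_iu\|_1^2+|u|_{5/2}^2\le C\Lambda .
\end{equation}

\begin{lemma}\label{damping}
We have
\begin{gather*}
\nu\ddt\Big\{\|\p_r\phi\|^2+\sum_i\|Y_i\p_r\phi\|^2\Big\}+\nu^2\Theta\le C\Lambda,\\
\nu\ddt\|\p_r^2\phi\|^2+\|\p_r^2\phi\|^2\le C\Lambda+C\sum_i\|Y_iu\|_2^2 .
\end{gather*}
\end{lemma}

\begin{proof}
Take the radial component of \eqref{strong} and substitute $\dv u=F^0-\dot\phi$. This gives
\[
\nu\p_r\dot\phi+\p_r\phi=g,\qquad g:=\nu\p_rF^0+\hr\cdot(F'-u_t)-\mu\,\hr\cdot\curl\curl u .
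\]
By \eqref{Y4}, the last term equals $-\mu(r\chi)^{-1}\sum_ie_i\cdot Y_i\curl u$, so it contains no second radial derivative. This is the cancellation used in \cite{HN}. Hence \eqref{tang} and \eqref{Y2} yield
\[
\|g\|^2+\sum_i\|Y_ig\|^2\le C\Lambda,\qquad\|\p_rg\|^2\le C\Lambda+C\sum_i\|Y_iu\|_2^2 .
\]
Let $\sD$ be one of $\p_r$, $Y_i\p_r$, $\p_r^2$, and let $g_\sD$ be $g$, $Y_ig$, $\p_rg$, respectively. Then $\nu\sD\dot\phi+\sD\phi=g_\sD$. We square this equation, integrate, and apply Proposition \ref{transport} to the mixed term:
\[
\nu\ddt\|\sD\phi\|^2+\nu^2\|\sD\dot\phi\|^2+\|\sD\phi\|^2\le\|g_\sD\|^2+CE^{1/2}D .
\]
Both assertions follow.
\end{proof}

\subsection{Estimates from the Stokes system and the stress condition}\label{ss:stokes}

\begin{lemma}\label{stokes}
We have
\begin{gather}
\|\nabla u\|_1^2+\|\nabla\phi\|^2+\sum_i\big\{\|Y_iu\|_2^2+\|\nabla Y_i\phi\|^2\big\}\le C(\Lambda+\Theta),\label{st1}\\
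D\le C\big(\Lambda+\Theta+\|\p_r^2\phi\|^2\big).\label{st2}
\end{gather}
\end{lemma}

\begin{proof}
The angular derivatives of $\dv u$ are bounded by \eqref{tang}, and $\p_r\dv u=\p_rF^0-\p_r\dot\phi$. Applying \eqref{Y3} to $\dv u$ and to $Y_i\dv u$, we get
\begin{equation}\label{divu}
\|\dv u\|_1^2+\sum_i\|Y_i\dv u\|_1^2\le C(\Lambda+\Theta).
\end{equation}
By \eqref{strong},
\[
\mu\Delta u-\nabla\phi=u_t-F'-(\mu+\lambda)\nabla\dv u .
\]
The Stokes estimate \eqref{stok}, with \eqref{tang} and \eqref{divu}, therefore bounds $\|\nabla u\|_1^2+\|\nabla\phi\|^2$ by $C(\Lambda+\Theta)$.

Next, \eqref{Y1} and \eqref{Y2} give
\[
\|\mu\Delta Y_iu-\nabla Y_i\phi\|+\|\dv Y_iu\|_1\le C\big(\|u_t-F'\|_1+\|Y_i\dv u\|_1+\|Y_iu\|_1+\|\nabla\phi\|\big).
\]
Moreover $|Y_iu|_{3/2}\le C|u|_{5/2}$. Applying \eqref{stok} to $(Y_iu,Y_i\phi)$ completes the proof of \eqref{st1}.

Let $\Xi:=\Lambda+\Theta+\|\p_r^2\phi\|^2$. By \eqref{Y3} and \eqref{st1}, $\|\nabla\phi\|_1^2\le C\Xi$. Then \eqref{strong}, \eqref{tang} and \eqref{dir} give $\|\nabla u\|_2^2\le C\Xi$.

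We now turn to the interface. Hardy's inequality \eqref{hardy} gives $|\phi|_{3/2}\le C\|\nabla\phi\|_1$. Hence, by \eqref{A} and \eqref{s2},
\[
|h|_{7/2}^2\le C|\cA h|_{3/2}^2\le C\big(\|\nabla u\|_2^2+\|\nabla\phi\|_1^2+\cN^2\big)\le C\Xi .
\]
Finally, \eqref{s0}, \eqref{s3} and the time derivatives of \eqref{s3} and \eqref{weak} show that
\begin{gather*}
\|\phi_t\|_1+|h_t|_{5/2}+|h_{tt}|_{1/2}\le C\big(\|\nabla u\|_2+\|u_t\|_1+E^{1/2}D^{1/2}\big),\\
\|u_{tt}\|_*\le C\big(\|\nabla u_t\|+\|\phi_t\|+|h_t|_{3/2}+\cN\big).
\end{gather*}
This proves \eqref{st2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
By Lemmas \ref{damping} and \ref{stokes}, we can choose first $K_4$ and then $K_3$ so that
\[
\cI_3:=K_3\Big\{\|\p_r\phi\|^2+\sum_i\|Y_i\p_r\phi\|^2\Big\}+K_4\|\p_r^2\phi\|^2
\quad\text{satisfies}\quad\ddt\cI_3+4D\le C\Lambda .
\]
By Lemmas \ref{time} and \ref{angular} and Young's inequality, for all $K_1,K_2\ge1$,
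\begin{align*}
K_2\ddt(\cI_2+\cT_2)+cK_2(d_2+\|u_t\|^2)&\le D+CK_2^2\big(d_0+d_1+\|\nabla u_t\|^2+E^{1/2}D\big),\\
K_1\ddt(\cI_1+\cT_1)+cK_1(d_1+\|\nabla u_t\|^2)&\le D+CK_1^2\big(d_0+E^{1/2}D\big).
\end{align*}
Fix $K_2$ large, then $K_1$ large, and set
\[
\cJ:=K_1(\cI_1+\cT_1)+K_2(\cI_2+\cT_2)+\cI_3 .
\]
Clearly $|\cJ|\le C_0E$. Adding $K$ times Lemma \ref{L2}, with $K$ large, we obtain $\ddt\cI+2D\le C_KE^{1/2}D$. This gives the first inequality in \eqref{lyap} when $\ep_K$ is small.

For $|\alpha|\ge1$ the function $\cR^\alpha h$ has mean zero. By \eqref{A}, the only terms of $\cI$ that can be negative are therefore $\cT_2$, $\langle\cA h,h\rangle$ and $\langle\cA h_t,h_t\rangle$. Each is bounded in modulus by $CE^{1/2}D^{1/2}$. This proves the second inequality in \eqref{lyap}.

Now assume \eqref{blake}. By \eqref{A} and \eqref{Y3},
\[
\|\phi\|_2^2+\|u\|^2+\|u_t\|^2+|h|_3^2\le C\big(\cI_0+\cJ-K_2\cT_2\big).
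\]
Apply \eqref{neu} with $j=0$ to \eqref{strong} and \eqref{s2}. Using \eqref{n3} and interpolating $\|\nabla u\|$, we get
\[
\|u\|_2\le C\big(\|u_t\|+\|\phi\|_1+|h|_3+\|u\|+E\big).
\]
Since $E$ is small and equivalent to $\|U\|_\cX^2$, it follows that $cE\le\cI_0+\cJ-K_2\cT_2$. Finally, $K_2|\cT_2|\le\frac c2E+C\cI_0$. Hence $\cI\ge\frac c2E$ for large $K$.
\end{proof}

\section{Proof of the main theorems}\label{s:proof}

\subsection{Global existence and large-time behaviour}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $K$ in Theorem \ref{apriori}. As long as $E\le\ep_K^2$, we have
\begin{equation}\label{mono}
\cI(t)+\int_s^tD\le\cI(s),\qquad C^{-1}E\le\cI\le CE .
\end{equation}
The function $E$ is continuous in time, and the stress condition holds at every time. If $\ep$ is small, \eqref{mono} keeps $\|U\|_\cX$ below $\ep_1$ and $E$ below $\ep_K^2/2$. Lemma \ref{local} can then be applied repeatedly, which gives a unique global solution. Since $|a'|=|\xi|\le C\min(E,D)^{1/2}$, estimate \eqref{bound} follows.

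To prove the convergence, regard $Z:=\zeta(\phi,u)$ as a function on $\R^3$. For $r\ge2$ we have $\sM=I$ and $w=u-\xi$. Hence
\begin{equation}\label{whole}
Z_t-\xi\cdot\nabla Z+AZ=W,\qquad A(\phi,u):=(\dv u,\ \nabla\phi-Lu).
\end{equation}
The source $W$ has two parts. The first consists of the commutators with $\zeta$, which are supported in $2\le r\le3$. The second is
\[
-\zeta\Big(\dv(\phi u),\ \ \phi u_t-\phi\,\xi\cdot\nabla u+\rho\,u\cdot\nabla u+(P'(\rho)-1)\nabla\phi\Big).
\]
We bound the first part by \eqref{hardy} and the second by the Cauchy--Schwarz inequality, and obtain $\|W\|_{L^1}\le CD^{1/2}$.

The symbol of $-\xi\cdot\nabla+A$ has nonnegative Hermitian part. So the Fourier transform of $Z$ satisfies
\begin{equation}\label{four}
|\hat Z(t,\omega)|\le|\hat Z(0,\omega)|+CQ(t),\qquad Q(t):=\int_0^tD^{1/2}\,ds .
\end{equation}
By \eqref{hardy}, $E\le C(D+\|Z\|^2)$ and $\|\nabla Z\|^2\le CD$. Plancherel's theorem then gives a constant $C_1$ such that, for $0<\eta\le1$,
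\[
\eta^2\cI\le C_1D+C_1\eta^2\int_{|\omega|\le\eta}|\hat Z|^2\,d\omega .
\]
Choose $\tau(t):=t+2C_1$ and $\eta(t)^2:=2C_1/\tau(t)$, and let $m(t):=\int_{|\omega|\le\eta(t)}|\hat Z(0,\omega)|^2d\omega$. From \eqref{lyap} and \eqref{four},
\[
\ddt\cI+\frac2\tau\cI\le\frac C\tau\big(m+\tau^{-3/2}Q^2\big).
\]
We multiply by $\tau^2$ and integrate, using that $Q$ is nondecreasing:
\begin{equation}\label{split}
\cI(t)\le C\tau^{-2}\cI(0)+C\tau^{-2}\int_0^t\tau(s)m(s)\,ds+C\tau^{-3/2}Q(t)^2 .
\end{equation}
Here $m(t)\to0$, and $Q(t)^2\le t\,\cI(0)$ by \eqref{mono}. Hence $\cI(t)\to0$, which proves \eqref{conv}.

Now let $M<\infty$. Then $m\le CM^2\tau^{-3/2}$, so \eqref{split} gives
\begin{equation}\label{almost}
\cI(t)^{1/2}\le C(1+t)^{-3/4}\big(M+Q(t)\big).
\end{equation}
For $t\ge1$, the Cauchy--Schwarz inequality, \eqref{mono} and \eqref{almost} yield
\begin{equation}\label{dyad}
Q(2t)-Q(t)\le t^{1/2}\cI(t)^{1/2}\le Ct^{-1/4}\big(M+Q(t)\big).
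\end{equation}
Thus $M+Q(2^{j+1})\le(1+C2^{-j/4})(M+Q(2^j))$ for all $j\ge0$. The product of these factors converges and $Q(1)\le CM$, so $Q\le CM$ on $[0,\infty)$.

The first estimate in \eqref{rate} now follows from \eqref{almost}. Summing \eqref{dyad} over $t,2t,4t,\dots$ gives
\[
\int_t^\infty|a'|\,ds\le C\int_t^\infty D^{1/2}\,ds\le CM(1+t)^{-1/4},
\]
which is the second estimate.
\end{proof}

\subsection{Instability beyond Blake's threshold}

\begin{proof}[Proof of Theorem \ref{unstable}]
We use $\cI$ as a Chetaev function. Let $b:=2\sigma-4\pi\beta>0$. Choose a radial $g\in C_c^\infty(\overline\Omega)$ with $g=1$ on $\Gamma$ and $b\|g\|^2\le\pi$. For small $s\ne0$, take
\[
h_0=s,\qquad u_0=0,\qquad\phi_0=c_sg,
\]
where $c_s$ is the small solution of
\[
P(1+c_s)=p_g\big(\tfrac{4\pi}3(1+s)^3\big)-\frac{2\sigma}{1+s}.
\]
These data are compatible, and $c_s=bs+O(s^2)$. Hence, for small $s$,
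\[
\cI_0(0)=c_s^2\|g\|^2-4\pi bs^2\le-2\pi bs^2,\qquad E(0)\le C_gs^2 .
\]
Fix $K$ in Theorem \ref{apriori} so large that $2\pi bK>C_0C_g$. Then $\cI(0)<0$ for all small $s\neq0$.

Choose $\ep_*\le\ep_1$ so that $\|U\|_\cX\le\ep_*$ implies $E\le\ep_K^2$. Suppose that $\|U(t)\|_\cX<\ep_*$ throughout the life span of the solution. Then the solution is global by Lemma \ref{local}, and \eqref{lyap} holds for all time. Since $\cI$ is bounded, $D$ is integrable on $(0,\infty)$, and so $D(t_j)\to0$ along some sequence $t_j\to\infty$. The second inequality in \eqref{lyap} gives $\liminf_j\cI(t_j)\ge0$. This contradicts $\cI(t_j)\le\cI(0)<0$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Hardy's and Korn's inequalities and elliptic estimates}

\begin{proposition}
Let $j\geq0$ be an integer. For $g\in H^{j+1}(\Omega)$ and for vector fields $v\in H^1(\Omega)$,
\begin{gather}
\|g/r\|\le2\|\nabla g\|,\qquad|g|_{j+1/2}\le C_j\|\nabla g\|_j,\label{hardy}\\
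(\bS(\nabla v),\nabla v)\ge c\|\nabla v\|^2 .\label{korn}
\end{gather}
\end{proposition}

\begin{proof}
Since $\dv(y/r^2)=r^{-2}$, we have $\|g/r\|^2+|g|_0^2=-2(g/r,\p_rg)$. This proves Hardy's inequality. The trace theorem on a bounded shell then gives the rest of \eqref{hardy}.

Let $e(v)$ be the trace-free symmetric part of $\nabla v$, so that $\bS(\nabla v):\nabla v\ge2\mu|e(v)|^2$. On the shell $\Omega':=\{1<r<3\}$, the trace-free Korn inequality \cite{Dain} states that
\[
\|v\|_{H^1(\Omega')}\le C\big(\|e(v)\|_{L^2(\Omega')}+\|v\|_{L^2(\Omega')}\big).
\]
On $\R^3$, integration by parts gives $\|\nabla(\zeta v)\|^2\le2\|e(\zeta v)\|^2$. Therefore $\|\nabla v\|\le C(\|e(v)\|+\|v\|_{L^2(\Omega')})$.

If \eqref{korn} were false, Hardy's inequality and Rellich's theorem would produce a field $v\ne0$ with $e(v)=0$ and $v/r\in L^2(\Omega)$. But a field with $e(v)=0$ on a connected open subset of $\R^3$ is a polynomial, and $v/r\in L^2(\Omega)$ then forces $v=0$.
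\end{proof}

We quote three elliptic estimates. For $v\in H^2(\Omega)$ and $q\in H^1(\Omega)$, the Stokes estimate of \cite[Lemma 4.3]{MN}, also used in \cite{HN}, reads
\begin{equation}\label{stok}
\|\nabla v\|_1+\|\nabla q\|\le C\big(\|\mu\Delta v-\nabla q\|+\|\dv v\|_1+|v|_{3/2}+\|\nabla v\|\big).
\end{equation}
For the Lam\'e operator, a weak solution $v\in H^1(\Omega)$ satisfies the following estimates whenever their right-hand sides are finite:
\begin{align}
\|\nabla v\|_2&\le C\big(\|Lv\|_1+|v|_{5/2}+\|\nabla v\|\big),\label{dir}\\
\|\nabla v\|_{j+1}&\le C\big(\|Lv\|_j+|\bS(\nabla v)y|_{j+1/2}+\|\nabla v\|\big),\qquad j=0,1.\label{neu}
\end{align}
Near $\Gamma$ these are the regularity estimates for coercive systems \cite[Theorem 4.18]{McLean}. Away from $\Gamma$ they follow from the Fourier transform of $\zeta v$. The local $L^2$ norms of $v$ are removed by \eqref{hardy}.

\subsection{Angular derivatives and the transport operator}\label{ap:ang}

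The operators $\cR_i$ are skew-symmetric on $\Omega$ and on $\Gamma$, without boundary terms. By rotational invariance they commute with $\nabla$, $\dv$, $\curl$, $\bS$, $\p_r$, $\bP$ and $\cA$. They also commute with the map $v\mapsto v\cdot y$ and with multiplication by radial functions.

\begin{proposition}
Let $|\alpha|=j\in\{1,2\}$ and $l\ge0$. Let $T$ be one of $\nabla,\dv,\curl,\p_r,\Delta$, and let $m$ be its order. Then
\begin{gather}
\|Y^\alpha g\|_l\le C\|\nabla g\|_{l+j-1},\label{Y1}\\
\|[T,Y^\alpha]g\|_l\le C\|Y^\alpha g\|_{l+m-1}.\label{Y2}
\end{gather}
For scalar functions $g$ and vector fields $v$,
\begin{gather}
\nabla g=\hr\,\p_rg+\frac1{r\chi}\sum_i(e_i\times\hr)Y_ig,\qquad|g|_{s+j}\le C\sum_{|\alpha|\le j}|\cR^\alpha g|_s,\label{Y3}\\
\hr\cdot\curl v=\frac1{r\chi}\sum_ie_i\cdot Y_iv .\label{Y4}
\end{gather}
The inequality in \eqref{Y3} holds also for vector fields.
\end{proposition}

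\begin{proof}
The coefficients of $Y^\alpha$ are bounded with all their derivatives. The coefficient of order zero and its derivatives are $O(1/r)$. So \eqref{Y1} follows from \eqref{hardy}.

Since $T$ commutes with $\cR^\alpha$, we have $[T,Y^\alpha]=[T,\chi^j]\chi^{-j}Y^\alpha$. The operator $[T,\chi^j]\chi^{-j}$ has order $m-1$, and its coefficients are bounded with all their derivatives. This is \eqref{Y2}.

The two statements in \eqref{Y3} follow from $\sum_i(e_i\times\hr)\otimes(e_i\times\hr)=I-\hr\otimes\hr$ and from $\sum_i\cR_i^2=\Delta_\Gamma$ on scalars. For vector fields the additional terms are of lower order. Finally, $\sum_ie_i\cdot\cR_iv=\sum_i(e_i\times y)\cdot\nabla v_i=y\cdot\curl v$, which is \eqref{Y4}.
\end{proof}

\begin{proposition}\label{diffweak}
Let $(\phi,u,h)\in\cX(T)$ satisfy \eqref{weak}, and let $|\alpha|=j\in\{1,2\}$. Then $Y^\alpha u_t\in L^2(0,T;H^1(\Omega)^*)$. The triple $(Y^\alpha\phi,Y^\alpha u,\cR^\alpha h)$ satisfies \eqref{weak} with a right-hand side $f_\alpha$ such that
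\[
|(f_\alpha,\vp)|\le C\big(\|F\|_1+\|\Pi\|_2+|G|_{3/2}+\|Y^\alpha u\|\big)\|\vp\|_1+C\|Y^\alpha\phi\|\,\|\vp\| .
\]
\end{proposition}

\begin{proof}
By skew-symmetry, $|(Y^\alpha v,\vp)|\le C\|v\|_1\|\vp\|_1$. We apply this to $v=u_t$ and to $v=F$. For $\vp\in C_c^\infty(\overline\Omega)$, use the test function $(\cR^\alpha)^*(\chi^j\vp)$ in \eqref{weak}. With $q:=j\nabla\chi/\chi$, the result is
\begin{align*}
&(Y^\alpha u_t,\vp)+\big(\bS(\nabla Y^\alpha u-Y^\alpha u\otimes q)-Y^\alpha\phi\,I,\ \nabla\vp+\vp\otimes q\big)+\langle\cA\cR^\alpha h,\vp\cdot y\rangle\\
&\qquad=(Y^\alpha F,\vp)-(Y^\alpha\Pi,\nabla\vp+\vp\otimes q)-\langle\cR^\alpha G,\vp\rangle .
\end{align*}
Move the terms containing $q$ to the right-hand side. In the term $(\bS(\nabla Y^\alpha u),\vp\otimes q)$ we integrate by parts; no boundary term appears, because $q=0$ near $\Gamma$. All the remaining terms are estimated directly. The identity extends to $\vp\in H^1(\Omega)$ by density.
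\end{proof}

\begin{proposition}\label{transport}
Let $U\in\cX(T)$ solve \eqref{sys} with $E$ small. Let $\sD$ be one of the scalar operators $Y^\alpha$ $(|\alpha|=1,2)$, $\p_r$, $Y_i\p_r$, $\p_r^2$. Then $\|\sD\phi\|^2$ is absolutely continuous, and
\[
\Big|\ddt\|\sD\phi\|^2-2(\sD\dot\phi,\sD\phi)\Big|\le CE^{1/2}D .
\]
\end{proposition}

\begin{proof}
By \eqref{s0}, $\dot\phi\in L^2(0,T;H^2)$. The function $\psi:=\sD\phi\in C([0,T];L^2)$ satisfies
\[
\psi_t+w\cdot\nabla\psi=\sD\dot\phi+[w\cdot\nabla,\sD]\phi .
\]
The operator $\sD$ has order at most two, smooth bounded coefficients and no term of order zero. Therefore
\[
\|[w\cdot\nabla,\sD]\phi\|\le C(\|w\|_\infty+\|\nabla w\|_2)\|\nabla\phi\|_1\le CD^{1/2}E^{1/2}.
\]
The field $w\in L^2(0,T;W^{1,\infty})$ is tangent to $\Gamma$, so its flow consists of bi-Lipschitz maps of $\Omega$ onto itself. Changing variables along this flow, we obtain
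\[
\ddt\|\psi\|^2=2(\psi_t+w\cdot\nabla\psi,\psi)+(\dv w,\psi^2).
\]
It remains to use $\|\dv w\|_\infty\le CD^{1/2}$ and $\|\psi\|\le C\min(E,D)^{1/2}$.
\end{proof}

\subsection{Local solvability}\label{ap:local}

Here $\beta\in\R$ is arbitrary and $0<T\le1$. All constants are independent of $T$. Define
\begin{align*}
n_0(u,h)^2&:=\sup_{[0,T]}\big(\|u\|^2+|h|_1^2\big)+\int_0^T\big(\|u\|_1^2+\|u_t\|_*^2+|h|_{3/2}^2+|h_t|_{1/2}^2\big)dt,\\
n(u,h)^2&:=\sup_{[0,T]}\big(\|u\|_2^2+\|u_t\|^2+|h|_3^2+|h_t|_{3/2}^2\big)\\
&\qquad+\int_0^T\big(\|u\|_3^2+\|u_t\|_1^2+\|u_{tt}\|_*^2+|h|_{7/2}^2+|h_t|_{5/2}^2+|h_{tt}|_{1/2}^2\big)dt .
\end{align*}
We first study the linear problem formed by \eqref{s1}--\eqref{s3} with $\phi=0$ and with given $F,\Pi,G$ and $k=\bP k$. We call it (P).

\begin{proposition}\label{linear}
\textup{(i)} If $h=\bP h$, $n_0(u,h)<\infty$, and $(u,h)$ satisfies \eqref{weak} with $\phi=0$ and \eqref{s3}, then
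\[
n_0(u,h)^2\le C\Big\{\|u(0)\|^2+|h(0)|_1^2+\int_0^T\big(\|f\|_*^2+|k|_{1/2}^2\big)dt\Big\}.
\]
\textup{(ii)} Let $\cN\in L^2(0,T)$, $u_0\in H^2(\Omega)$ and $h_0=\bP h_0\in H^3(\Gamma)$. Assume that \eqref{s2}, with $\phi=0$, holds at $t=0$. Then \textup{(P)} has a unique solution with these initial values such that
\[
n(u,h)^2\le C\Big\{\|u_0\|_2^2+|h_0|_3^2+\|F(0)\|^2+\|\Pi(0)\|_1^2+|k(0)|_{3/2}^2+\int_0^T\cN^2\,dt\Big\}.
\]
\end{proposition}

\begin{proof}
(i) Taking $\vp=u$ gives
\[
\ddt\big\{\|u\|^2+\langle\cA h,h\rangle\big\}+c\|\nabla u\|^2\le C\|f\|_*\|u\|_1+C|h|_{3/2}|k|_{1/2}.
\]
Next take $\vp=\cE\Lambda_\Gamma h$, where $\Lambda_\Gamma:=(1-\Delta_\Gamma)^{1/2}$. By \eqref{ext}, $\|\vp\|_1\le C|h|_{3/2}$, $\|\vp\|\le C|h|_{1/2}$ and $\|\vp_t\|\le C|h_t|_{1/2}$. Hence
\[
\ddt(u,\cE\Lambda_\Gamma h)+c|h|_{3/2}^2\le C\big(\|\nabla u\|+\|f\|_*\big)|h|_{3/2}+C\|u\|\,|h_t|_{1/2}+C|h|_0^2 .
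\]
Moreover $|h_t|_{1/2}\le C\|u\|_1+|k|_{1/2}$ and $\ddt|h|_0^2\le2|h|_0|h_t|_0$. For $K$ large and $\delta$ small, the functional
\[
\|u\|^2+\langle\cA h,h\rangle+K|h|_0^2+\delta(u,\cE\Lambda_\Gamma h)
\]
is equivalent to $\|u\|^2+|h|_1^2$. Young's and Gronwall's inequalities applied to it bound all the terms of $n_0$ except $\|u_t\|_*$. That term is then bounded by \eqref{weak}.

(ii) We first prove the estimate for a solution with $n(u,h)<\infty$. Apply (i) to $(u,h)$ and to $(u_t,h_t)$, noting that $u_t(0)=Lu_0+\dv\Pi(0)+F(0)$. Then apply (i) to $(Y^\alpha u,\cR^\alpha h)$, first for $|\alpha|=1$ and then for $|\alpha|=2$. At each of these two steps, the term $\|Y^\alpha u\|$ in Proposition \ref{diffweak} is bounded by the preceding step.

In this way we bound $h$ in $L^\infty(H^3)\cap L^2(H^{7/2})$, $h_t$ in $L^2(H^{5/2})$ and $h_{tt}$ in $L^2(H^{1/2})$. We also bound $u_t$ in $L^\infty(L^2)\cap L^2(H^1)$ and $u_{tt}$ in $L^2((H^1)^*)$. Estimate \eqref{neu} with $j=1$ bounds $u$ in $L^2(H^3)$. The two remaining suprema follow from
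\[
\|u(t)\|_2^2\le C\|u_0\|_2^2+C\!\int_0^t\|u\|_3\|u_t\|_1,\qquad
|h_t(t)|_{3/2}^2\le|h_t(0)|_{3/2}^2+C\!\int_0^t|h_t|_{5/2}|h_{tt}|_{1/2}.
\]

For the existence, note that $SO(3)$ acts unitarily and continuously on all the spaces of data. Let $\mathsf P_N$ be the projection onto the sum of the isotypic components of degree at most $N$. It commutes with the operators in (P), preserves the compatibility condition, and converges strongly to the identity. By the estimate just proved, it suffices to solve (P) for data in the range of $\mathsf P_N$.

We then look for $h$ in the finite-dimensional space $S_N$ of spherical harmonics of degree at most $N$ and different from one. Given $h\in H^1(0,T;S_N)$ with $h(0)=h_0$, equation \eqref{weak} is a coercive parabolic problem for $u$. Its right-hand side lies in $H^1(0,T;(H^1)^*)$, and the compatibility condition means that $u_t(0)\in L^2$. By Lions' theorem and its time-differentiated version \cite[\S\S26--27]{Wloka}, there is a unique solution
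\[
u\in H^1(0,T;H^1)\cap H^2(0,T;(H^1)^*).
\]
By uniqueness, it lies in the range of $\mathsf P_N$. Define $h^\sharp(t):=h_0+\int_0^t\{\bP(u\cdot y)+k\}$. The map $h\mapsto h^\sharp$ is affine, and the difference of two images satisfies
\[
\|\p_t(h_1^\sharp-h_2^\sharp)\|_{L^2(0,t)}\le C_N\|h_1-h_2\|_{L^2(0,t)}.
\]
Hence some power of this map is a contraction. Its fixed point lies in $H^2(0,T;S_N)$, and \eqref{neu} gives $u\in L^2(H^3)$. Uniqueness follows from (i).
\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
Let $\varrho>0$ be small and $\|U_0\|_\cX\le\varrho$. Let $\mathcal K$ be the set of pairs $(u,h)$ with $\bP h=h$, initial value $(u_0,h_0)$, and $n(u,h)\le\varrho$. By weak compactness, $\mathcal K$ is complete for the metric given by $n_0$.

\emph{Step 1: $\mathcal K$ is not empty.} The initial values of $\Pi-\phi I$ and $G$, computed from $U_0$ by \eqref{nl}, lie in $H^1(\Omega)$ and $H^{1/2}(\Gamma)$. Extend them to functions in $L^2(H^2)\cap H^1(L^2)$ and $L^2(H^{3/2})\cap H^1(H^{-1/2})$, using the heat flows on $\R^3$ and on $\Gamma$. Solve (P) with these data and with $F=0$, $k=0$. The solution has $n\le C\|U_0\|_\cX$, so it belongs to $\mathcal K$ if $\|U_0\|_\cX\le c\varrho$.

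\emph{Step 2: the iteration map.} Given $(u,h)\in\mathcal K$, define $w$ by \eqref{xi} and solve
\begin{equation}\label{cont}
\phi_t+w\cdot\nabla\phi=-(1+\phi)\tr(\nabla u\,\sM^{-1}),\qquad\phi(0)=\phi_0 .
\end{equation}
The field $w$ is tangent to $\Gamma$. By \eqref{n1}, which does not involve $\phi$, the function $m_1:=\|w\|_\infty+\|\nabla w\|_2+\|\nabla u\|_2$ satisfies $\int_0^Tm_1\le CT^{1/2}\varrho$. Extend the coefficients and the data to $\R^3$, apply the $H^2$ theory of transport equations \cite[Chapter 3]{BCD}, and restrict to the invariant set $\Omega$. This gives a unique $\phi\in C(H^2)\cap C^1(H^1)$, and
\[
\sup\|\phi\|_2\le C\big(\|\phi_0\|_2+T^{1/2}\varrho\big),\qquad\sup\|\phi_t\|_1\le C\varrho .
\]
Thus the triple $(\phi,u,h)$ has $\sup E+\int_0^TD\le C\varrho^2$.

Evaluate \eqref{nl} at this triple, and let $(u^\sharp,h^\sharp)$ solve (P) with the data $(F,\Pi-\phi I,G,k)$ and initial value $(u_0,h_0)$. The compatibility condition holds, because $\Pi(0)$ and $G(0)$ depend only on $U_0$. By Lemma \ref{nonlin} and Proposition \ref{linear}(ii),
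\[
n(u^\sharp,h^\sharp)\le C\big(\|U_0\|_\cX+T^{1/2}\varrho+\varrho^2\big).
\]
So the map sends $\mathcal K$ into itself when $\varrho$, $T$ and $\|U_0\|_\cX/\varrho$ are small.

\emph{Step 3: contraction.} Let $\delta$ denote the difference of the quantities belonging to two elements $(u_1,h_1)$, $(u_2,h_2)$ of $\mathcal K$. Put $z:=\|\delta u\|_1+|\delta h|_{3/2}$. The product rules in the proof of Lemma \ref{nonlin} give
\[
\|\delta\sM\|_1+|\delta\xi|+|\delta\kappa|_{1/2}+\|\delta w+\delta\xi\|_1\le Cz,\qquad\|\delta(J\rho)\|\le C\big(\|\delta\phi\|+|\delta h|_1\big).
\]
The $L^2$ estimate for the difference of the equations \eqref{cont} then yields
\[
\sup\|\delta\phi\|\le C\int_0^Tz\,dt\le CT^{1/2}n_0(\delta u,\delta h).
\]
The same product rules give
\begin{gather*}
\|\delta\Pi\|+|\delta G|_{-1/2}+|\delta k|_{1/2}\le C\varrho\,(z+\|\delta\phi\|),\\
\|\delta F\|_*\le C\varrho\,(z+\|\delta u_t\|_*)+C\big(\varrho+\|\p_tu_2\|_1\big)\|\delta(J\rho)\| .
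\end{gather*}
In the last line we used \eqref{prod} for the term $(1-J_1\rho_1)\delta u_t$, and H\"older's inequality with exponents $(2,3,6)$ for the terms containing $\delta(J\rho)$. By Proposition \ref{linear}(i),
\[
n_0(\delta u^\sharp,\delta h^\sharp)\le C\big(\varrho+T^{1/2}\big)\,n_0(\delta u,\delta h).
\]
We fix $\varrho$ and $T=T_1$ small, and then $\ep_1$ small. The map is a contraction on $\mathcal K$, and its fixed point solves \eqref{sys} in $\cX(T_1)$.

Finally, consider any solution in $\cX(T)$ with the same data. As the time interval shrinks to $\{0\}$, its norm $n(u,h)$ tends to a limit which is at most $C\|U_0\|_\cX\le\varrho/2$. On a short interval it is therefore a fixed point in $\mathcal K$. This proves the uniqueness.
\end{proof}

\end{document}
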